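# Contraction rates of Bayesian trees and forests in $L^r$-metrics: optimality ends at $r=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posterior distributions based on a regression tree, or on a sum of a fixed number of trees (BART), contract in $L^2$ at the minimax rate, up to logarithms, over all anisotropic Hölder balls with exponents at most one. We show that, in every dimension $d\ge2$ and for every number of trees, the same holds in $L^r$ if and only if $r\le 2$. For $r>2$ the infimum of the ratio between the contraction exponent and the minimax exponent is exactly $2/r$. The loss comes from a bias, and it also affects point estimates and pointwise credible intervals. For isotropic smoothness $s$, the worst-case pointwise rate is no better than the minimax rate in dimension $d+\lfloor d^2/4\rfloor/(2s)$. The results cover regression, Gaussian white noise and density estimation. For a dyadic tree prior in the plane we find the exact exponent for every smoothness and every $1\le r\le\infty$.

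## 1. Introduction

The general theory of posterior contraction [11, 12] gives rates in the Hellinger metric, which in regression is essentially the $L^2$-metric. Such rates say little about the error at a point, or about errors concentrated on small sets. Giné and Nickl [13] began the study of contraction in $L^r$, $1\le r\le\infty$. For an $s$-smooth density on the unit interval they obtained, up to logarithms, the rate
$$
n^{-(s-1/2+1/\bar r)/(2s+1)},\qquad \bar r=\max(r,2),
$$
which is minimax exactly when $r\le2$. They conjectured that posteriors can really be suboptimal for $r>2$.

Later work has mostly removed this loss. Castillo [3] obtained minimax supremum-norm rates for log-density and dyadic histogram priors, and adaptive results for spike-and-slab priors are in [16, 20, 25]. Polynomial losses in pointwise risk are known for priors that select one resolution for the whole domain [1, 21]. The natural remedy is to let the resolution vary in space, as tree priors do. Indeed, Castillo and Ročková [5] proved that Bayesian CART on the interval is minimax in supremum norm up to a logarithm; see also [4, 21].

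Trees are mainly used with several covariates, where each split chooses its own coordinate. This is so in Bayesian CART [8] and in Bayesian additive regression trees (BART) [9], one of the most widely used nonparametric priors. Their $L^2$-theory is well developed [19, 22, 23], and it includes adaptation to anisotropic smoothness [17]. In applications BART is often used for inference at individual covariate values. To our knowledge it has not been known whether it is rate optimal at points, or in any $L^r$ with $r>2$.

We show that it is not. Let $f_0$ have Hölder exponent $\alpha_j\in(0,1]$ in coordinate $j$. Put $D=\sum_j1/\alpha_j$, and $D_S=\sum_{j\in S}1/\alpha_j$ for $S\subsetneq\{1,\dots,d\}$. Up to logarithms, the minimax rate in every $L^r$ is $n^{-\theta^*}$, with $\theta^*=1/(2+D)$ [2, 15, 18]. We prove that the posterior, with any fixed number of trees, cannot contract with an exponent larger than
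$$
\theta_{r,S}=\frac{2}{2+D-D_S}\cdot\frac{1+D_S/r}{2+D_S}.\tag{1}
$$
Together with a simple upper bound, this gives for its contraction exponent $\vartheta_r(\alpha)$ the identity
$$
\inf_{\alpha\in(0,1]^d}\frac{\vartheta_r(\alpha)}{\theta^*(\alpha)}=\frac2{\bar r},\qquad 1\le r\le\infty,\quad d\ge2.\tag{2}
$$
So the deterioration beyond $r=2$ that Giné and Nickl suspected does occur for these priors.

The cause is easiest to see for one tree and a Lipschitz function of two variables. If $f_0$ varies mainly in the first variable, the tree uses about $n^{1/3}$ thin strips, each holding $n^{2/3}$ observations. A ridge of height and width $b$ that crosses the strips must then be fitted in each strip separately. This pays only if $n^{2/3}b^3\gtrsim1$. Ridges of height almost $n^{-2/9}$ are therefore ignored, although the minimax rate is $n^{-1/4}$.

In a forest, another tree could fit the ridge, and different trees can cancel each other. The main step is a deterministic theorem that overcomes this. We construct a function for which every accurate and economical sum of $M$ trees must have long thin leaves in *all* $M$ trees at most points. The mechanism differs from the end-cut preference of greedy trees [6], and from the $L^2$-inefficiency of single trees for additive functions [24]. It operates in the exact posterior, which is nearly optimal in $L^2$.

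We also prove that (1) is sharp for a dyadic tree prior in the plane, for all $\alpha$ and $r$. For $d\ge3$, for several trees, or for nondyadic splits, we do not determine $\vartheta_r(\alpha)$ at each fixed $\alpha$ when $r>2$. The number of trees is fixed throughout, and our logarithmic factors depend on it.

## 2. Main results

Let $\mathcal X=[0,1)^d$, $d\ge2$. We consider three models.

- *Regression.* We observe $n$ i.i.d. pairs $(X_i,f_0(X_i)+\varepsilon_i)$. The errors are standard normal and independent of the $X_i$, whose density on $\mathcal X$ is bounded away from zero and infinity.
- *White noise.* We observe $dY=f_0\,dx+n^{-1/2}dW$ on $\mathcal X$.
- *Density estimation.* We observe $n$ i.i.d. points with density $p_{f_0}$, where $p_f=e^f/\int e^f$.

In each model $Y$ denotes the data, $E_{f_0}$ expectation under their law, and $\Pi(\cdot|Y)$ the posterior. We write $|\cdot|$ for Lebesgue measure and for cardinality.

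### 2.1. Hölder balls and trees

For $\alpha\in(0,1]^d$ define the metric $\varrho(x,y)=\max_j|x_j-y_j|^{\alpha_j}$ and the Hölder ball
$$
\mathcal C^\alpha=\{f:\ \|f\|_\infty\le1,\ |f(x)-f(y)|\le\varrho(x,y)\text{ for all }x,y\in\mathcal X\}.
$$
With the notation (1), put $\theta_r=\min_{S\subsetneq\{1,\dots,d\}}\theta_{r,S}$. The empty set gives $\theta_{r,\emptyset}=\theta^*$. For nonempty $S$,
$$
\theta_{r,S}<\theta^*\quad\Longleftrightarrow\quad r>\frac{2(2+D)}{D-D_S}.\tag{3}
$$

**Definition 1.** A *box* is a product of half-open intervals. A *tree partition* is obtained from $\{\mathcal X\}$ by repeatedly cutting a box in two, perpendicularly to a coordinate axis. The boxes that occur in this process are its *nodes*, and the final ones are its *leaves*. The partition is *dyadic* if every cut is at a midpoint. A *tree* is a function that is constant on the leaves of a tree partition.

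For fixed $M\ge1$, $\mathcal F(K,B)$ is the set of sums of $M$ trees with at most $K$ leaves in total and with leaf values in $[-B,B]$. We write $\mathcal F(K)$ if the values are unrestricted.

Let $\bar f=\max(-2,\min(f,2))$. If $\|f_0\|_\infty\le1$, then
$$
|f-f_0|\wedge1\le|\bar f-f_0|\le3(|f-f_0|\wedge1).\tag{4}
$$
Truncation can only reduce the error, so lower bounds for $\|\bar f-f_0\|_r$ also hold for $\|f-f_0\|_r$. The *contraction exponent* $\vartheta_r(\alpha)$ of a prior is the supremum of the numbers $\theta$ such that
$$
\sup_{f_0\in\mathcal C^\alpha}E_{f_0}\Pi\big(\|\bar f-f_0\|_r>n^{-\theta}\,\big|\,Y\big)\to0 .
$$

### 2.2. Bayesian CART and BART

Let $f$ be the sum of $M$ independent random trees, each generated as follows.

- A node at depth $\ell\ge0$ is cut with probability $q_\ell<1$. We assume that $\limsup_\ell q_\ell<1/2$ and that $q_\ell\ge e^{-c(\ell+1)}$ for some $c>0$.
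- The coordinate of the cut is uniform on $\{1,\dots,d\}$. The cut point is either always uniform on the corresponding side of the node, or always its midpoint.
- The leaf values are i.i.d. centered normal with a fixed positive variance.

This covers the splitting probabilities $q_\ell=q_0(1+\ell)^{-\beta}$, $\beta>0$, of [8, 9], and geometrically decaying ones as in [17, 22]. The case $M=1$ is Bayesian CART.

**Theorem 1.** *Consider this prior in the regression or white noise model, with any $d\ge2$, $M\ge1$ and $\alpha\in(0,1]^d$. There is $\eta<\infty$ such that the following hold for all $1\le r\le\infty$ and all nonempty $S\subsetneq\{1,\dots,d\}$.*

(a) *We have*
$$
\sup_{f_0\in\mathcal C^\alpha}E_{f_0}\Pi\big(\|\bar f-f_0\|_r>n^{-2\theta^*/\bar r}(\log n)^\eta\,\big|\,Y\big)\to0 .
$$

(b) *There are functions $f_0=f_{0,n}\in\mathcal C^\alpha$ such that*
$$
E_{f_0}\Pi\big(\|\bar f-f_0\|_r\le n^{-\theta_{r,S}}(\log n)^{-\eta}\,\big|\,Y\big)\to0 .
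$$
*With probability tending to one, the $L^r$-distance from $f_0$ to the posterior mean of $\bar f$ also exceeds $n^{-\theta_{r,S}}(\log n)^{-\eta}$.*

(c) *For the same functions there are nonrandom points $x_n$ with $f_0(x_n)\ge n^{-\theta_{\infty,S}}(\log n)^{-\eta}$ and*
$$
E_{f_0}\Pi\big(|f(x_n)|>n^{-1/(2+D-D_S)}(\log n)^\eta\,\big|\,Y\big)\to0 .
$$

(d) *There is a single $f_0\in\mathcal C^\alpha$, independent of $n$, $r$ and $S$, for which* (b) *and* (c) *hold along a subsequence depending on $S$.*

**Corollary 1.** *In the setting of Theorem 1, $2\theta^*/\bar r\le\vartheta_r\le\theta_r$, and* (2) *holds. In particular, the posterior attains the minimax exponent for all $\alpha\in(0,1]^d$ if and only if $r\le2$.*

Since $\theta_{\infty,S}<\theta^*<1/(2+D-D_S)$, part (c) describes a strong failure of coverage. An equal-tailed credible interval for $f(x_n)$, of any fixed level, is polynomially shorter than the minimax rate. It misses $f_0(x_n)$ by polynomially more than the minimax rate. So the feature that it misses is easily detectable.

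**Remark 1.** Suppose that all $\alpha_j$ equal $s$. By (3), the minimax exponent is lost when
$$
r>2+\frac{4s+2}{d-1}.
$$
Taking $|S|=\lfloor d/2\rfloor$ shows that the pointwise and supremum-norm exponents are at most
$$
\frac{s}{2s+d+\lfloor d^2/4\rfloor/(2s)} .
$$
This is of order $d^{-2}$, whereas the minimax exponent is of order $d^{-1}$. For Lipschitz functions of ten variables the two exponents are $2/49$ and $1/12$. Taking $|S|=\lfloor\sqrt d\rfloor$ shows that $\vartheta_r/\theta^*\to2/\bar r$ as $d\to\infty$.

### 2.3. Random histograms

For density estimation we use the same random partitions, with leaf values i.i.d. uniform on $[-B,B]$ for some $B\ge1$. If $M=1$, then $p_f$ is a histogram on a random tree partition.

**Proposition 1.** *For this prior, the posterior probability statements in parts* (a) *and* (b) *of Theorem 1 hold with $\|p_f-p_{f_0}\|_r$ in place of $\|\bar f-f_0\|_r$. The one in* (b) *also holds for a fixed $f_0$ along a subsequence. Corollary 1 holds for this loss as well.*

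### 2.4. Exact rates in the plane

Let $d=2$ and $M=1$, and put $m=\lceil3\log_2n\rceil$. Let $\mathcal T$ be the set of dyadic tree partitions whose leaves have all sides at least $2^{-m}$. Two partitions are identified if they have the same leaves. Draw $T\in\mathcal T$ with probability proportional to $n^{-\lambda|T|}$, and give its leaves i.i.d. $N(0,1)$ values. The prior on partitions is a planar version of the exponential prior in [5]. Nothing in it depends on $\alpha$.

**Theorem 2.** *There is an absolute constant $\lambda_0$ such that the following holds in the white noise model. For all $\lambda\ge\lambda_0$, $\alpha\in(0,1]^2$ and $1\le r\le\infty$,*
$$
\sup_{f_0\in\mathcal C^\alpha}E_{f_0}\Pi\big(\|f-f_0\|_r>n^{-\theta_r}\log n\,\big|\,Y\big)\to0 .
$$
*Parts* (b)–(d) *of Theorem 1 hold as well, and $\vartheta_r(\alpha)=\theta_r$.*

For isotropic smoothness $s$ the exact exponent is therefore
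$$
\min\Big\{\frac{s}{2s+2},\ \frac{2s(s+1/r)}{(2s+1)^2}\Big\}.
$$
It is minimax if and only if $r\le4s+4$. For Lipschitz functions the transition is at $r=8$, and the supremum-norm exponent is $2/9$.

## 3. General theorems for sums of trees

The lower bounds use only two properties of the prior. They are of the kind normally verified in order to prove good behavior in $L^2$. The prior may depend on $n$.

**Condition 1.** There are $c,C>0$ and $\kappa\ge1$ such that, for all large $n$ and all $1\le K\le n$:

(a) $\Pi(f\notin\mathcal F(K,n))\le Ce^{-cK}$;

(b) $\Pi(\|f-g\|_2\le n^{-1/2})\ge\exp\{-K(\log n)^\kappa\}$ for every $g\in\mathcal F(K,1)$.

In density estimation we also require that $\|f\|_\infty\le C$ almost surely under the prior.

Put $u_f=f-f_0$ in regression and white noise, and $u_f=\log(p_f/p_{f_0})$ in density estimation. In every case $f_0+u_f$ differs from $f$ by a constant, so it belongs to $\mathcal F(K)$ whenever $f$ does. Write $\|u\|_*=\||u|\wedge1\|_2$; this functional satisfies the triangle inequality.

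For positive sequences, $a\approx b$ means that $a/b$ and $b/a$ are bounded by a power of $\log n$. Constants $c,C$ may change from line to line, and never depend on $n$. Given a nonempty $S\subsetneq\{1,\dots,d\}$, we shall use numbers $a,b$ and sets $H\subset\mathcal X$, all depending on $n$, with
$$
a\approx n^{-1/(2+D-D_S)},\qquad b\approx n^{-\theta_{\infty,S}},\qquad|H|\approx b^{D_S}.\tag{5}
$$
Then $a/b$ tends to zero at a polynomial rate, and $b|H|^{1/r}\approx n^{-\theta_{r,S}}$.

Given a tree partition and a height $c_A\in[0,1]$ for each leaf $A$, define the *plateau function*
$$
\phi(x)=\min\{c_A,\varrho(x,\mathbb R^d\setminus A)\},\qquad x\in A .
$$
Extended by zero to $\mathbb R^d$, it is a maximum of functions that are 1-Lipschitz for $\varrho$. Hence $\phi\in\mathcal C^\alpha$.

**Theorem 3.** *Let $\emptyset\ne S\subsetneq\{1,\dots,d\}$, and let $\Lambda=(\log n)^\gamma$ for a fixed $\gamma\ge1$. For all large $n$ there are a plateau function $\phi$, an integer $K$, and $a,b,H$ satisfying* (5), *such that*
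$$
\phi=b=\|\phi\|_\infty\ \text{ on }H,\qquad K\ge n^{1/3}\log n,\qquad K/n\le Cb^2|H|,
$$
*and the following hold.*

(i) *Some $g\in\mathcal F(K,1)$ satisfies $\|g-\phi\|_2^2\le K/n$.*

(ii) *Every $f\in\mathcal F(\Lambda K)$ with $\|f-\phi\|_*^2\le\Lambda K/n$ satisfies*
$$
|\{x\in H:|f(x)|>2a\}|\le\Lambda^{-2}|H| .
$$

In words, every forest that comes within a factor $\Lambda$ of $g$, both in size and in squared error, is almost zero on nearly all of $H$, where $\phi$ takes its maximum.

**Theorem 4.** *Assume Condition 1 in any of the three models, and put $\Lambda=(\log n)^{\kappa+4}$.*

(a) *We have $\sup_{f_0\in\mathcal C^\alpha}E_{f_0}\Pi(\|u_f\|_*^2>\Lambda n^{-2\theta^*}|Y)\to0$.*

(b) *For every nonempty $S\subsetneq\{1,\dots,d\}$ there are $f_0=f_{0,n}\in\mathcal C^\alpha$ and $a,b,H$ satisfying* (5), *with $f_0=b$ on $H$, such that the following holds. With probability tending to one, the posterior gives mass at least $1-1/n$ to the functions $f$ with*
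$$
|\{x\in H:|u_f(x)+b|>2a\}|\le\Lambda^{-2}|H|\quad\text{and}\quad\|u_f\|_*^2\le C\Lambda b^2|H| .\tag{6}
$$

(c) *There is a single $f_0\in\mathcal C^\alpha$ such that, for each $S$, the conclusion of* (b) *holds along a subsequence.*

### 3.1. Proof of Theorem 3

The function $g$ will be a sum of $M$ periodic layers. Their period cells have equal volumes but very different shapes, and all are long in the directions in $S$. To obtain $\phi$ we make $g$ continuous and insert a few narrow ridges across these long directions. Throughout, $n$ is large.

#### 3.1.1. Construction and proof of (i)

Put $\delta=\Lambda^{-3}$. Let $P$ and then $R$ be the smallest powers of two with
$$
P\ge d\,\delta^{-2^d},\qquad R\ge P^d\delta^{-d-2},
$$
and put $Q=\Lambda\delta^{-1}M^2(2P)^{2d}$. Let $L\ge1$ be a power of two, bounded by a power of $\log n$, to be chosen below.

Fix $j_1\notin S$ and $j_2\in S$, and put $\tau=n^{-1/(2+D-D_S)}$. For $j\notin S$, let $\ell_j$ be the largest power of two not exceeding $L\tau^{1/\alpha_j}$. Let $\ell_{j_2}=L^{|S|-d}$, and let $\ell_j=1$ for the other $j\in S$. For $i=1,\dots,M$ define
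$$
\ell_{ij_1}=R^{-i}\ell_{j_1},\qquad\ell_{ij_2}=R^{i-M}\ell_{j_2},\qquad\ell_{ij}=\ell_j\ \text{ for all other }j .
$$
The *$i$-cells* are the boxes of the regular grid on $\mathcal X$ with mesh $\ell_{ij}$ in direction $j$. Their volume $v$ does not depend on $i$, and
$$
2^{-d}R^{-M}\tau^{D-D_S}\le v\le R^{-M}\tau^{D-D_S}.
$$
Moreover,
$$
\text{for every ordered pair }i\ne i'\text{ there is }j\text{ with }\ell_{ij}\le\ell_{i'j}/R.\tag{7}
$$

Put $K=MP^d/v$ and $a=(QK/n)^{1/2}$. Since $\tau^{-(D-D_S)}=n\tau^2$, the ratio $a/\tau$ lies between $1$ and a power of $\log n$ that does not depend on $L$. Since $D-D_S\ge1$, we have $K\ge Rn^{1/3}\ge n^{1/3}\log n$.

Let $\chi(t)=\lfloor P\{t\}\rfloor/P$, where $\{t\}$ is the fractional part, and define
$$
g(x)=\frac aM\sum_{i=1}^M\prod_{j=1}^d\chi(x_j/\ell_{ij}).
$$
The $i$th summand, or *layer*, is a tree with $P^d/v$ leaves. So $g\in\mathcal F(K,1)$ and $0\le g\le a$.

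Next we place the ridges. Put $J=R^{M+1}L^d$, and define $b$ by
$$
2\cdot8^dJ^{|S|}b^{2+D_S}=K/n .
$$
For $j\in S$, let $s_j$ be the power of two in $[4b^{1/\alpha_j},8b^{1/\alpha_j})$. These lengths are polynomially small in $n$, so $s_j\le1/J$ and $s_j\le\ell_{ij}/P$ for all $i$. Define
$$
H^*=\{x\in\mathcal X:\ \{Jx_j\}<Js_j\text{ for all }j\in S\}.
$$
Then $|H^*|=\prod_{j\in S}(Js_j)$, and therefore $cK/n\le b^2|H^*|\le K/(2n)$.

Cut $\mathcal X$ along the regular grid with mesh $s_j$ in the directions $j\in S$. Leave the resulting boxes inside $H^*$ as they are, and give them height $b$. Cut the remaining boxes further, with mesh $\ell_j/(PR^M)$ in the directions $j\notin S$. The function $g$ is constant on each of these smaller boxes, and we use its value as the height.

Let $\phi$ be the resulting plateau function, and let $H=\{\phi=b\}$. The choice of $s_j$ gives $H\subset H^*$ and $|H|\ge2^{-d}|H^*|$. Thus (5) holds, and $K/n\le Cb^2|H|$.

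On $H^*$ we have $|\phi-g|\le b$. Off $H^*$ we have $|\phi-g|\le a$. There, $\phi(x)=g(x)$ unless, for some $j$, the point $x$ is within $a^{1/\alpha_j}$ of a face of its box perpendicular to direction $j$. Such points have total measure at most
$$
C\sum_{j\notin S}\frac{PR^M}{L}\Big(\frac a\tau\Big)^{1/\alpha_j}+C\sum_{j\in S}\Big(\frac ab\Big)^{1/\alpha_j}.
$$
Choose $L$ so that the first term is at most $1/(4Q)$. The second term is polynomially small, so it is also at most $1/(4Q)$. Hence
$$
\|\phi-g\|_2^2\le b^2|H^*|+\frac{a^2}{2Q}\le\frac Kn,
$$
which is (i).

#### 3.1.2. Proof of (ii)

Let $f=f_1+\dots+f_M$ be as in (ii), and let $A_t(x)$ be the leaf of the $t$th tree that contains $x$. By (i), $\|f-g\|_*^2\le4\Lambda K/n$. Put $\omega=a/(M(2P)^d)$. By Markov's inequality and the definition of $Q$, the set
$$
N_0=\{|f-g|\ge\omega\}
$$
has measure at most $4\delta$.

Say that a leaf has *type $i$* if, for every $j$, its side in direction $j$ has length at most $\ell_{ij}/\delta$. A leaf may have several types, or none.

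*Step 1: every type occurs at most points.* Fix $i$, and let $N_i$ be the set of points $x$ such that none of $A_1(x),\dots,A_M(x)$ has type $i$. We claim that $|N_i|\le C\delta$.

For each leaf $A$ not of type $i$, select a direction $j=j(A)$ in which its side is longer than $\ell_{ij}/\delta$. Discard the points of $A$ within $\ell_{ij}$ of the two faces perpendicular to that direction. Over all trees this discards measure at most $2M\delta$. Discard $N_0$ too.

Sort the remaining points of $N_i$ into $d^M$ classes according to the vector $(j(A_t(x)))_{t\le M}$. Let $G$ be one class, with vector $(j(1),\dots,j(M))$. It suffices to show that $|G|\le\delta$.

Choose an $i$-cell uniformly at random, and two independent uniform points $x^0,x^1$ in it. For $e\in\{0,1\}^d$ let $x^e=(x_1^{e_1},\dots,x_d^{e_d})$, and for a function $\psi$ put
$$
\Delta\psi=\sum_e(-1)^{e_1+\dots+e_d}\psi(x^e).
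$$
We have
$$
\Pr(x^e\in G\text{ for all }e)\ge|G|^{2^d}.\tag{8}
$$
This is the usual box-norm inequality; see, for example, [14]. It follows by applying the Cauchy–Schwarz inequality once in each coordinate within a cell, and then Jensen's inequality over the cells.

Suppose that all $x^e$ lie in $G$. Two of these points that differ only in coordinate $j(t)$ lie in the same leaf of the $t$th tree. So $\Delta f_t=0$ for every $t$, and $\Delta f=0$. Since $G$ avoids $N_0$,
$$
|\Delta g|<2^d\omega=\frac a{MP^d}.\tag{9}
$$

On the other hand, use (7), the inequality $R\ge P$, and the fact that all meshes are powers of two. They show that, on the chosen cell, each layer $i'\ne i$ is constant in some direction. Only layer $i$ contributes to $\Delta g$, and
$$
\Delta g=\frac aM\prod_j\big(\chi(x_j^0/\ell_{ij})-\chi(x_j^1/\ell_{ij})\big).
$$
This is an integer multiple of $a/(MP^d)$, so (9) forces one of the factors to vanish. That event has probability at most $d/P$. By (8), $|G|\le(d/P)^{2^{-d}}\le\delta$, and the claim follows.

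*Step 2: all $M$ leaves are long at most points.* Call a leaf *small* if its volume is at most $v\delta^{-d}/R$. The small leaves of all the trees have total volume at most
$$
\Lambda Kv\delta^{-d}/R=\Lambda MP^d\delta^{-d}/R\le\delta .
$$
By (7), a leaf with two different types is small.

By Step 1, outside a set of measure $C\delta$ all $M$ types occur among $A_1(x),\dots,A_M(x)$, and none of these leaves is small. There are only $M$ leaves and each has at most one type. So *every* one of them has a type.

Consider a leaf of type $i$ that is not small. Dividing its volume by the upper bounds for its other sides shows that its side in direction $j$ exceeds $\ell_{ij}/(R\delta)$. For $j\in S$ this is at least $R^{-M}L^{-d}=R/J$.

*Step 3: the ridges are missed.* In each leaf of this kind, discard the points within $1/J$ of a face perpendicular to a direction in $S$. This removes measure at most $2dM/R\le C\delta$. After also removing $N_0$, we are left with a set of measure at least $1-C\delta$ whose points $y$ have two properties. First, $|f(y)|\le2a$. Second, $f(x)=f(y)$ whenever $x_j=y_j$ for $j\notin S$ and $|x_j-y_j|<1/J$ for $j\in S$.

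For each $j\in S$, map every interval $[k/J,(k+1)/J)$ affinely onto $[k/J,k/J+s_j)$, and leave the other coordinates unchanged. This map carries Lebesgue measure on $\mathcal X$ to the uniform distribution on $H^*$. It moves each coordinate in $S$ by less than $1/J$. Therefore
$$
|\{x\in H^*:|f(x)|>2a\}|\le C\delta|H^*|\le C2^d\Lambda^{-3}|H|\le\Lambda^{-2}|H| .
$$
This proves (ii). $\square$

### 3.2. Proof of Theorem 4

We need a bound on both the size and the error of a posterior draw. It follows by the method of [11].

**Lemma 1.** *Assume Condition 1, and put $\Lambda_0=(\log n)^{\kappa+3}$. Let $\|f_0\|_\infty\le1$ and $1\le K\le n/\Lambda_0$. Suppose that $\|g-f_0\|_2^2\le K/n$ for some $g\in\mathcal F(K,1)$. Then, for $n\ge n_0$ and with probability at least $1-C/\log n$,*
$$
\Pi\big(f\in\mathcal F(\Lambda_0K),\ \|u_f\|_*^2\le\Lambda_0K/n\,\big|\,Y\big)\ge1-1/n .
$$
*The constants $n_0$ and $C$ do not depend on $f_0$ or $K$.*

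*Proof.* Let $h$ be the $L^2$-distance in white noise, and the Hellinger distance between the laws of one observation in the other two models. In density estimation we consider only functions bounded by a fixed constant, as Condition 1 allows. Let $\mathcal L_f$ be the likelihood ratio of $f$ to $f_0$. In all three models,
$$
c\|u_f\|_*\le h(f,f_0),\qquad h(f,f')\le C\|f-f'\|_2,\qquad-E_{f_0}\log\mathcal L_f\le Cn\|f-f_0\|_2^2 .
$$
For every $f'$ there is a test of $f_0$ against $\{f:h(f,f')\le h(f_0,f')/18\}$ with both error probabilities at most $e^{-cnh^2(f_0,f')}$; see Lemmas 2 and 5 of [12].

Put $z=K(\log n)^\kappa$. On the ball $\|f-g\|_2\le n^{-1/2}$ we have $E_{f_0}(\log\mathcal L_f)_-\le CK$, because $E_{f_0}(\log\mathcal L_f)_+\le1$. By Condition 1(b) and the inequalities of Jensen and Markov,
$$
\int\mathcal L_f\,d\Pi(f)\ge e^{-2z}\tag{10}
$$
with probability at least $1-CK/z\ge1-C/\log n$.

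By Condition 1(a), the complement of $\mathcal S=\mathcal F(z\log n,n)$ has prior mass at most $Ce^{-cz\log n}$. Round the corners and values of the leaves to a grid of mesh $n^{-C}$. This shows that any subset of $\mathcal S$ is covered by $\exp(Cz\log^2n)$ $h$-balls of radius $n^{-1/2}$ centered in that subset.

Apply this to $\{f\in\mathcal S:\|u_f\|_*^2>\Lambda_0K/n\}$, and note that $\Lambda_0K=z\log^3n$. The maximum $\varphi$ of the corresponding tests has both error probabilities at most $e^{-cz\log^3n}$. If $\mathcal B$ is the complement of the set in the lemma, then
$$
E_{f_0}\Big[(1-\varphi)\int_{\mathcal B}\mathcal L_f\,d\Pi(f)\Big]\le Ce^{-cz\log n}.
$$
Markov's inequality and (10) complete the proof. $\square$

*Proof of* (a). Approximate $f_0$ by a step function on a regular grid with $\lceil n^{\theta^*/\alpha_j}\rceil$ intervals in direction $j$. The error is at most $n^{-\theta^*}$, and the number of leaves is at most $Cn^{D\theta^*}=Cn^{1-2\theta^*}$. Lemma 1 applies with $K$ of this order.

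*Proof of* (b). Take $f_0=\phi$ from Theorem 3, with $\gamma=\kappa+4$. By part (i) of that theorem, Lemma 1 applies. Then apply part (ii) to $f_0+u_f$, and use $K/n\le Cb^2|H|$. This gives (6).

*Proof of* (c). Within each leaf of its partition, the level sets of a plateau function are nested boxes, up to null sets. Cutting out one box from another takes at most $2d$ cuts. So a fixed plateau function can be approximated almost everywhere to within $n^{-1/3}$ by a tree with $O(n^{1/3})$ leaves and values in $[0,1]$.

Let $S_1,S_2,\dots$ run through every nonempty proper subset of $\{1,\dots,d\}$ infinitely often. Let $V_i=[2^{-i},2^{1-i})^d$. For integers $n_1<n_2<\cdots$, let $\phi_i$ and $K_i$ be given by Theorem 3 for $n_i$ and $S_i$, again with $\gamma=\kappa+4$. Put $\mathbf 1=(1,\dots,1)$ and
$$
\psi_i(x)=2^{-i}\phi_i(2^ix-\mathbf 1)1_{V_i}(x),\qquad f_0=\sum_i\psi_i .
$$
The $\psi_i$ are nonnegative, are 1-Lipschitz for $\varrho$, and are nonzero on disjoint sets. Hence $f_0\in\mathcal C^\alpha$.

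Choose the $n_i$ recursively, so large that

- $2^{1+i(d+2)}\le\log n_i$;
- $\|\phi_i\|_\infty\le1/n_{i-1}$ for $i\ge2$;
- $\psi_1+\dots+\psi_{i-1}$ is almost everywhere within $n_i^{-1/3}$ of a tree with values in $[0,1]$ and at most $K_i/2$ leaves, which has $V_i$ as a leaf with value zero.

The last requirement can be met because $K_i\ge n_i^{1/3}\log n_i$.

Let $n=n_i$. Take this tree, together with $M-1$ zero trees that only cut out $V_i$. Insert into $V_i$ the $M$ rescaled layers from Theorem 3(i). The result lies in $\mathcal F(2K_i,1)$, and its squared $L^2$-distance from $f_0$ is at most $2K_i/n$.

By Lemma 1, with probability tending to one the posterior gives mass at least $1-1/n$ to the functions $f\in\mathcal F(\Lambda K_i)$ with
$$
\|u_f\|_*^2\le2\Lambda_0K_i/n\le2^{-i(d+2)}\Lambda K_i/n .
$$
For such $f$, the function $y\mapsto2^i(f_0+u_f)(2^{-i}(y+\mathbf 1))$ on $\mathcal X$ satisfies the hypotheses of Theorem 3(ii). Scaling back gives (6), with $a$ and $b$ multiplied by $2^{-i}$ and with $H$ replaced by its image in $V_i$. These changes preserve (5). $\square$

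## 4. Remaining proofs

### 4.1. Proofs of Theorem 1, Corollary 1 and Proposition 1

We first check Condition 1. The following refinement is of a kind used in [7, 10].

**Lemma 2.** *Let $m=\lceil3\log_2n\rceil$. A tree with $K\le n$ leaves and values in $[-1,1]$ is within $L^2$-distance $2/n$ of a dyadic tree with values in $[-1,1]$ and at most $(2m)^dK$ leaves, all of whose sides are at least $2^{-m}$.*

*Proof.* Round every cut point up to a multiple of $2^{-m}$, and delete empty boxes. This changes the function on a set of measure at most $K2^{-m}\le n^{-2}$. Each side of a node is now a disjoint union of at most $2m$ maximal dyadic subintervals. Divide each leaf into the products of these intervals.

The result is a dyadic tree partition, by induction on the cuts. Indeed, when a node is cut in direction $j$, the maximal dyadic subintervals of the two new sides refine those of the old side. Each old product is then divided into dyadic pieces in direction $j$ only, and this can be done by successive halving. $\square$

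Consider the priors of Sections 2.2 and 2.3. Below a fixed depth, each tree is dominated by finitely many subcritical Galton–Watson trees with bounded offspring. So the total number of leaves has an exponential tail. The probability that one of $K\le n$ leaf values exceeds $n$ in modulus is at most $e^{-n}$ for large $n$. This proves Condition 1(a).

For Condition 1(b), replace each of the $M$ trees of $g$ by the dyadic tree from Lemma 2. These trees have depth at most $dm$, and $K'\le(2m)^dK$ leaves in total. The prior reproduces their shapes and cut directions with probability at least $e^{-CK'm}$.

If cut points are uniform, require each to be within $n^{-7}$ of its target. Given the previous ones, this has probability at least $n^{-7}$. Also require each leaf value to be within $1/n$ of its target, which has probability at least $c/n$. On the intersection of these events, $\|f-g\|_2\le C/n$. Its probability is at least $\exp\{-CK(\log n)^{d+1}\}$. So Condition 1 holds with $\kappa=d+2$.

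*Proof of Theorem 1.* Part (a) follows from Theorem 4(a), inequality (4), and the bound $\||u|\wedge1\|_r\le\|u\|_*^{2/\bar r}$.

If $f$ satisfies (6), then $|u_f|\ge b/2$ on at least half of $H$. Hence
$$
\||u_f|\wedge1\|_r\ge b|H|^{1/r}/4\approx n^{-\theta_{r,S}},\tag{11}
$$
which gives the first assertion of (b).

For the posterior mean, split $H$ into the exceptional set in (6) and its complement. By (4) and the Cauchy–Schwarz inequality, every $f$ satisfying (6) has
$$
\int_H|\bar f|\le2a|H|+b\Lambda^{-2}|H|+3(\Lambda^{-2}|H|)^{1/2}\|u_f\|_*=o(b|H|).
$$
The other functions contribute at most $2|H|/n=o(b|H|)$ to the posterior expectation of this integral. So, with probability tending to one, the posterior mean $\tilde f$ of $\bar f$ satisfies $\int_H|\tilde f-f_0|\ge b|H|/2$. Hölder's inequality gives $\|\tilde f-f_0\|_r\ge b|H|^{1/r}/2$.

By (6) and Fubini's theorem,
$$
\frac1{|H|}\int_HE_{f_0}\Pi(|f(x)|>2a\,|\,Y)\,dx\to0 .
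$$
Choose $x_n\in H$ at which the integrand is at most its average. This proves (c). Part (d) follows in the same way from Theorem 4(c). $\square$

*Proof of Corollary 1.* Theorem 1 gives $\vartheta_r\ge2\theta^*/\bar r$, and $\vartheta_r\le\theta_{r,S}$ for nonempty $S$. Posterior contraction at a given rate yields an estimator with that rate ([11], Theorem 2.5). So the minimax lower bound gives $\vartheta_r\le\theta^*$. This settles $r\le2$.

For $r>2$, note that
$$
\frac{\theta_{r,S}}{\theta^*}=\frac{2+D}{2+D-D_S}\cdot\frac{2+2D_S/r}{2+D_S}.
$$
Take $S=\{d\}$. Let $\alpha_1\to0$, and then let $\alpha_d\to0$. The ratio tends to $2/r$, which proves (2). $\square$

*Proof of Proposition 1.* Here $u_f$ is uniformly bounded and $p_{f_0}$ is bounded away from zero and infinity. So $|p_f-p_{f_0}|$ lies between two constant multiples of $|u_f|\wedge1$. Theorem 4 and (11) give the assertions as above. $\square$

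### 4.2. Proof of Theorem 2

There are at most $8^K$ partitions in $\mathcal T$ with $K$ leaves. So the normalizing constant of the prior lies between $n^{-\lambda}$ and $1$ for large $n$. Condition 1(a) follows by summing a geometric series, and Condition 1(b) follows from Lemma 2. The lower bounds are therefore obtained as in Section 4.1, and it remains to prove the upper bound.

#### 4.2.1. Posterior partitions cannot be improved locally

Let $\mathcal D$ be the set of dyadic rectangles with sides at least $2^{-m}$. Then $|\mathcal D|\le16n^6$. Put
$$
\xi(\psi)=n^{-1/2}\int\psi\,dW,\qquad\nu=\frac{20\log n}n,\qquad\mu=\frac{2\lambda\log n}n .
$$
A $\chi^2_K$ variable exceeds $20K\log n$ with probability at most $(\sqrt5\,n^{-8})^K$. By a union bound, the following holds with probability $1-O(n^{-2})$. For every $K\ge1$ and every linear combination $\psi$ of $K$ indicators of rectangles in $\mathcal D$,
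$$
|\xi(\psi)|\le\sqrt{K\nu}\,\|\psi\|_2 .\tag{12}
$$
We work on this event.

Let $y_A=|A|^{-1}\int_AdY$, and for a family $\mathcal P$ of rectangles let $\Gamma(\mathcal P)=\sum_{A\in\mathcal P}|A|y_A^2$. Integrating out the leaf values gives
$$
\Pi(T|Y)\propto\exp\Big\{\frac n2\big(\Gamma(T)-\mu|T|\big)-\sum_{A\in T}\epsilon_A\Big\},\qquad
\epsilon_A=\frac12\log(1+n|A|)+\frac{n|A|y_A^2}{2(1+n|A|)} .
$$
By (12), $0\le\epsilon_A\le C_1\log n$ for an absolute constant $C_1$.

Call $T$ *stable* if
$$
\Gamma(\mathcal P')-\Gamma(\mathcal P)\le\mu\,(1.1|\mathcal P'|-0.9|\mathcal P|)\tag{13}
$$
whenever $\mathcal P\subset T$, the family $\mathcal P'$ has the same union as $\mathcal P$, and $T'=(T\setminus\mathcal P)\cup\mathcal P'$ belongs to $\mathcal T$.

We compare posterior weights, as in [5, 16]. If (13) fails, then
$$
\Pi(T|Y)\le n^{-(0.1\lambda-C_1)(|\mathcal P|+|\mathcal P'|)}\,\Pi(T'|Y).
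$$
For fixed $(\mathcal P,\mathcal P')$ the map $T\mapsto T'$ is injective. So the unstable partitions have posterior mass at most $(1+n^{C_1-0.1\lambda})^{2|\mathcal D|}-1$, which tends to zero if $\lambda_0$ is large.

Put $\hat f=\sum_{A\in T}y_A1_A$. Given $T$ and $Y$, the value of $f$ on $A$ is normal, with mean $y_An|A|/(1+n|A|)$ and variance $1/(1+n|A|)$. By (12) and another union bound, with posterior probability tending to one,
$$
|f-\hat f|\le3\sqrt{\nu/|A|}\quad\text{on every leaf }A .\tag{14}
$$
All these probability bounds are uniform in $f_0\in\mathcal C^\alpha$. From now on $T$ is stable and (14) holds. We fix a sequence of halvings that produces $T$.

#### 4.2.2. The error inside a thin node

Write $\|\cdot\|_A$ for the norm of $L^2(A)$.

**Lemma 3.** *Let $A=I\times I'$ be a node that is halved in the first coordinate, and suppose it contains $K$ leaves. There is a function $g$ on $A$ such that*
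$$
\|\hat f-g\|_A^2+\mu K\le C|I|^{2\alpha_1}|A|,\qquad
\sup_A|g-f_0|\le|I|^{\alpha_1}+C\Big(\frac{m\mu}{|I|}\Big)^{\alpha_2/(2\alpha_2+1)} .
$$
*The same holds with the coordinates exchanged.*

*Proof.* We compare the subtree in $A$ with a random subtree that cuts only the second coordinate.

Let $g$ be constant on the $K'$ leaves of a dyadic tree partition $\mathcal P'\subset\mathcal D$ of $A$. Then $\Gamma(\mathcal P')\ge2\int_Ag\,dY-\|g\|_A^2$. Equality holds for $\hat f$ and its own partition of $A$. So (12) and (13) give
$$
\|\hat f-f_0\|_A^2-\|g-f_0\|_A^2+\mu(0.9K-1.1K')\le2\|\hat f-g\|_A\sqrt{\nu(K+K')} .\tag{15}
$$
Fix $x_1^*\in I$, and put $F(x)=f_0(x_1^*,x_2)$ and $\rho=|I|^{2\alpha_1}|A|$. Since $\|f_0-F\|_A^2\le\rho$, inequality (15) implies
$$
\|\hat f-F\|_A^2-\|g-F\|_A^2+\mu(0.9K-1.1K')\le2\|\hat f-g\|_A\Big(\sqrt\rho+\sqrt{\nu(K+K')}\Big).\tag{16}
$$

*Haar expansions.* For a dyadic interval $e\subset I'$, let $\psi_e(x_2)$ be the Haar function on $e$, normalized in $L^2(A)$. Let $\psi_\circ$ be the normalized constant. Summing over the intervals and the index $\circ$, write
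$$
F=\sum_ec_e\psi_e,\qquad\hat f=\sum_e\hat f_e(x_1)\psi_e .
$$
Let $I_e$ be the union of the intervals $I''$ for which $I''\times e\subset A$ is a node halved in the second coordinate. Put $I_\circ=I$ and $\pi_e=|I_e|/|I|$. Then $\hat f_e=0$ off $I_e$. Also, $\pi_e$ does not decrease when an interval $e$ is replaced by its parent.

Each such node has $|I''|\le|I|/2$, and there are at most $K-2$ of them. Therefore
$$
\sum_{e\ne\circ}\pi_e\le(K-2)/2 .
$$

*A random competitor.* Let $U$ be uniform on $(0,2/3)$, and let $\mathbb E$ denote expectation over $U$. Put $\mathcal E_U=\{e:\pi_e>U\}$ and $g_U=\sum_{e\in\mathcal E_U}c_e\psi_e$. This is a dyadic tree on $A$ with $|\mathcal E_U|$ leaves. An index $e$ is included with probability $p_e=\min(1,3\pi_e/2)$. Hence
$$
\mathbb E|\mathcal E_U|\le1+\tfrac34(K-2)\le\tfrac34K .\tag{17}
$$
We claim that
$$
X:=\mathbb E\|\hat f-g_U\|_A^2\le7\,\mathbb E\big[\|\hat f-F\|_A^2-\|g_U-F\|_A^2\big].\tag{18}
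$$
Put $v_e=|I|^{-1}\int_{I_e}(\hat f_e-c_e)^2$. The contribution of $e$ to the expectation on the right is $v_e+(p_e-\pi_e)c_e^2$. Its contribution to $X$ is at most
$$
p_e\big(v_e+(1-\pi_e)c_e^2\big)+(1-p_e)(2v_e+2\pi_ec_e^2)\le2v_e+\tfrac72\pi_e(1-\pi_e)c_e^2 .
$$
Since $p_e-\pi_e\ge\pi_e(1-\pi_e)/2$, inequality (18) follows.

*Adding the large coefficients.* Call an interval $e$ *large* if $c_e^2\ge4m\mu$. The Hölder condition gives $c_e^2\le|I||e|^{1+2\alpha_2}$. So a large interval has length at least $2^{1-m}$, and it has at most $m$ ancestors, counting itself.

Add the large intervals and their ancestors to $\mathcal E_U$, and let $g_U^*$ be the corresponding partial sum of $F$. Put $Z_U=\|g_U^*-g_U\|_A^2$ and $Z=\mathbb EZ_U$. Then
$$
\|g_U^*-F\|_A^2=\|g_U-F\|_A^2-Z_U .
$$
Each added interval is an ancestor of a large interval outside $\mathcal E_U$. So $g_U^*$ has $K'\le|\mathcal E_U|+Z_U/(4\mu)$ leaves.

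Apply (16) to $g_U^*$, take expectations, and put $\Theta=X+Z+\mu K$. By (17) and (18), the left side is at least
$$
X/7+0.725Z+0.075\mu K\ge\Theta/14 .
$$
Also $\mathbb E\|\hat f-g_U^*\|_A^2\le2\Theta$ and $\mathbb E(K+K')\le2\Theta/\mu$. The Cauchy–Schwarz inequality gives
$$
\Theta/14\le2\sqrt{2\Theta\rho}+4\Theta\sqrt{\nu/\mu}.
$$
Since $\nu/\mu=10/\lambda$, we obtain $\Theta\le C\rho$ if $\lambda_0$ is large. Choose $g=g_U^*$ for a value of $U$ with $\|\hat f-g_U^*\|_A^2\le2\Theta$. This proves the first bound.

Every term of $F$ omitted from $g$ satisfies
$$
|c_e\psi_e|\le\min\Big\{|e|^{\alpha_2},\ \Big(\frac{4m\mu}{|I||e|}\Big)^{1/2}\Big\}.
$$
At each point, at most one interval of each length contributes. Summing the two geometric series and using $|F-f_0|\le|I|^{\alpha_1}$ gives the second bound. $\square$

#### 4.2.3. From thin nodes to $L^r$-bounds

Let $u=f-f_0$ and $t_0=\mu^{\theta^*}$, and fix $t\in[t_0,1]$. Let $s_1,s_2,w_1,w_2$ be the largest powers of two not exceeding, respectively,
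$$
t^{1/\alpha_1},\qquad t^{1/\alpha_2},\qquad\mu t^{-2-1/\alpha_2},\qquad\mu t^{-2-1/\alpha_1}.
$$
Then $2^{-m}\le w_j\le s_j$, and both $w_1s_2$ and $s_1w_2$ are at least $\mu/(4t^2)$. Call a node *$j$-critical* if its $j$th side has length $w_j$ and it is halved in coordinate $j$. The maximal critical nodes are disjoint.

*Leaves outside the critical nodes.* Such a leaf $A$ has sides at least $w_1$ and $w_2$. We claim that
$$
|A|\ge c\mu/t^2 .\tag{19}
$$
This is clear if $A=\mathcal X$. Otherwise suppose, by symmetry, that its parent is halved in the first coordinate and has first side $w$. If $w\ge s_1$, then $|A|\ge s_1w_2/2$. If $w<s_1$, then Lemma 3, applied to the parent, gives $\mu\le Ct^2|A|$. This proves (19).

For $x\in A$, let $A'\subset A$ be the dyadic rectangle containing $x$ whose $j$th side is the smaller of $s_j$ and the $j$th side of $A$. Either $A'=A$, or $|A'|\ge\min(w_1s_2,s_1w_2)$. In both cases $|A'|\ge c\mu/t^2$.

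The rectangle $A'$ can be cut out of $A$ by at most $2m$ halvings. So (13) gives $|A'|(y_{A'}-y_A)^2\le Cm\mu$. By (12) and the Hölder condition, $|y_{A'}-f_0(x)|\le Ct$. Together with (14) and (19), this yields
$$
|u|\le C\sqrt m\,t\quad\text{outside the critical nodes.}\tag{20}
$$

*Critical nodes.* On a $j$-critical node $A$, Lemma 3 and (14) give a function $g$ with
$$
\sup_A|g-f_0|\le C\sqrt m\,t,\qquad\|f-g\|_A^2\le Cw_j^{2\alpha_j}|A| .
$$
Lemma 3 also shows that such a node can exist only if $\mu\le Cw_j^{2\alpha_j+1}$. This requires $t\le Ct_j$, where
$$
t_1=t_2=\mu^{2/\{(2+1/\alpha_1)(2+1/\alpha_2)\}}=\mu^{\theta_\infty}.
$$
If $t$ is a large enough multiple of $t_1$, there are no critical nodes, and (20) gives
$$
\|u\|_\infty\le C\sqrt m\,\mu^{\theta_\infty}.\tag{21}
$$

For general $t$, note that $|u|\le2|f-g|$ wherever $|u|\ge2|g-f_0|$. Summing over the maximal critical nodes and using (20), we get
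$$
\int u^2\,1\{|u|>C\sqrt m\,t\}\le C\big(\Psi_1(t)+\Psi_2(t)\big),\tag{22}
$$
where
$$
\Psi_1(t)=(\mu t^{-2-1/\alpha_2})^{2\alpha_1},\qquad\Psi_2(t)=(\mu t^{-2-1/\alpha_1})^{2\alpha_2}.
$$

Let $2\le r<\infty$. Each function $t^{r-2}\Psi_j(t)$ is a multiple of a power of $t$, so its maximum over an interval is attained at an endpoint. Direct substitution gives
$$
t_0^{r-2}\Psi_j(t_0)=\mu^{r\theta^*},\qquad t_1^{r-2}\Psi_1(t_1)=\mu^{r\theta_{r,\{2\}}},\qquad t_1^{r-2}\Psi_2(t_1)=\mu^{r\theta_{r,\{1\}}}.
$$
Hence $t^{r-2}\Psi_j(t)\le C\mu^{r\theta_r}$ on $[t_0,Ct_1]$.

By (21), the values of $|u|$ above $C\sqrt m\,t_0$ fall into $O(m)$ dyadic ranges. Applying (22) to each range gives
$$
\|u\|_r^r\le(C\sqrt m\,t_0)^r+Cm\cdot m^{(r-2)/2}\mu^{r\theta_r}\le Cm^{r/2}\mu^{r\theta_r}.
$$
For $r<2$, use $\|u\|_r\le\|u\|_2$, and note that $\theta_r=\theta_2=\theta^*$ by (3). So $\|u\|_r\le C\sqrt m\,\mu^{\theta_r}$ for all $1\le r\le\infty$. Since $\theta_r\le\theta^*\le1/4$, this is at most $n^{-\theta_r}\log n$ for large $n$. $\square$
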